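# Blocks of affine q-Schur algebras up to Morita and derived equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu determined the blocks of the affine $q$-Schur algebra over $\mathbb C$ when $q$ is not a root of unity. We determine them over every field and for every $q$. Our main result decides when two blocks are equivalent, over an algebraically closed field of any characteristic and for every $q\ne\pm1$. The criterion is combinatorial, and it is the same for Morita and derived equivalence.

## 1. Results

Let $k$ be a field, $q\in k^\times$ and $n,r\ge1$. The affine Hecke algebra $H$ is generated by $L=k[X_1^{\pm1},\dots,X_r^{\pm1}]$ and $T_1,\dots,T_{r-1}$, subject to the braid relations and
$$(T_i-q)(T_i+1)=0,\qquad T_iX_iT_i=qX_{i+1},\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1).$$
For $\nu\in\mathbb N^n$ with sum $r$, put $x_\nu=\sum_{w\in\mathfrak S_\nu}T_w$. The affine $q$-Schur algebra is
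$$S(n,r)=\operatorname{End}_H\Big(\bigoplus_\nu x_\nu H\Big).$$
It is an algebra over $Z_0=L^{\mathfrak S_r}$. A *block* means a block of its category of finite-dimensional modules.

### Previous results

Fu [F1, Theorems 6.8 and 6.9] treats $k=\mathbb C$ with $q=v^2$ not a root of unity. He proves that simple modules $L(\mathbf Q)$ and $L(\mathbf Q')$ lie in the same block exactly when $\prod_iQ_i(u)=\prod_iQ_i'(u)$.

The blocks of $H$ are given by central characters (Lyle–Mathas [LM]). As Gordon observed (see [LM]), this also follows from a general theorem of Müller [Mü]. The centre of $S(n,r)$ was computed for $q=1$ by Yang [Y] (see also [F2]). Fu and Hu [FH] recently computed it in characteristic zero, for $n\ge2$ and $q$ not a root of unity.

Rouquier [Ro] and Miemietz–Stroppel [MS] identify completions of affine Hecke and Schur algebras with completed quiver Hecke and quiver Schur algebras. This gives equivalences between blocks with the same quiver and dimension vector. I know of no earlier classification of these blocks up to equivalence, even for $H$ over $\mathbb C$. Coulembier [C] solved the analogous problem for category $\mathcal O$.

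### What is proved here

For a maximal ideal $\mathfrak m\subset Z_0$, let $\mathcal B_{\mathfrak m}$ be the category of finite-dimensional $S(n,r)$-modules killed by a power of $\mathfrak m$.

**Theorem A.** *For all $k,q,n,r$, the centre of $S(n,r)$ is $Z_0$, and the blocks are exactly the categories $\mathcal B_{\mathfrak m}$. Every simple module in $\mathcal B_{\mathfrak m}$ is the head of a module that is killed by $\mathfrak m$ and has every simple module of $\mathcal B_{\mathfrak m}$ as a composition factor.*

This removes Fu's hypotheses on $k$ and $q$. Its proof is short and in the spirit of Müller's theorem. The main new result is Theorem B.

Let $k$ be algebraically closed and $q^2\ne1$. Maximal ideals of $Z_0$ correspond to multisets of $r$ elements of $k^\times$, that is, to functions $d:k^\times\to\mathbb N$ with $\sum_ad_a=r$. Write $\mathcal B(d,n)$ for the corresponding block and $A(d,n)$ for the completion of $S(n,r)$ at this ideal.

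Let $\Gamma$ be the quiver with a vertex $a$ of *weight* $d_a$ whenever $d_a>0$, and with edges $a\to qa$. Let $E$ be its edge set. Each component is a directed path or a directed cycle of length at least three. A *cycle* will mean the edge set of a cyclic component. An *$n$-path* is the edge set of a directed path through $n+1$ distinct vertices. Define:

- $\bar d_b=\min(d_b,\ d_{b/q}+d_{qb})$;
- $m(\epsilon)=\min(d_a,d_b)$ for an edge $\epsilon:a\to b$;
- for distinct edges, $\omega(\epsilon,\eta)=\bar d_b$ if they share a vertex $b$, and $\omega(\epsilon,\eta)=1$ if they are disjoint;
- $\ell(d)$, the greatest length of a sequence $a,qa,q^2a,\dots$ in which each $b$ occurs at most $d_b$ times.

Primes denote a second set of data over the same field.

**Theorem B.** *Let $k$ be algebraically closed, $q,q'\ne\pm1$ and $n,n'\ge2$. The following are equivalent.*

1. *$\mathcal B(d,n)$ and $\mathcal B(d',n')$ are equivalent $k$-linear categories.*
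2. *$A(d,n)$ and $A(d',n')$ are Morita equivalent $k$-algebras.*
3. *$A(d,n)$ and $A(d',n')$ are derived equivalent.*
4. *The following three conditions hold:*
   - *(a) $r=r'$;*
   - *(b) either $n=n'$, or both $n\ge\ell(d)$ and $n'\ge\ell(d')$;*
   - *(c) some bijection $\sigma:E\to E'$ preserves $m$ and $\omega$, matches the cycles with the cycles, and matches the $n$-paths with the $n'$-paths.*

The cases $q=\pm1$ are covered by Theorem A but not by Theorem B. For $n=1$, every $A(d,1)$ is a power series ring in $r$ variables, by Proposition 3.3.

To make the criterion concrete, replace $d$ by $\bar d$, which removes the isolated vertices. Then cut $\Gamma$ at each vertex of weight one lying on two edges, giving each edge its own copy of that vertex. Call the resulting connected weighted quivers the *pieces* of $d$.

**Corollary C.** *Let $k$ be algebraically closed, $r\ge2$, and $q^i\ne1$ for $1\le i\le r$. Two blocks of $H$ are equivalent if and only if they have the same multiset of pieces, each piece being read up to reversal.*

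For example, write a path as its sequence of weights. Both $(2,5,1,2)$ and $(1,3,2)\sqcup(1,3)$ have pieces $(2,3,1)$ and $(1,1)$, up to reversal. By Theorem B, the corresponding blocks of $S(n,10)$ are equivalent for $n\ge4$ and inequivalent for $n=2,3$.

To prove Theorem B, we describe $A(d,n)$ using resultants (§3) and construct equivalences from an exchange lemma for resultants (§§4–5). We then recover the data in (4) from the resultant hypersurfaces in the spectrum of the centre (§6).

## 2. Proof of Theorem A

The algebra $H$ is free over $L$ on the $T_w$, $w\in\mathfrak S_r$. It acts on $L$ by the standard polynomial representation (see [MS, §3]):
$$T_if=qf-\frac{X_{i+1}-qX_i}{X_{i+1}-X_i}(f-s_if).\tag{2.1}$$
Put $F=\operatorname{Frac}L$ and $K=\operatorname{Frac}Z_0$. By Galois theory, $\operatorname{End}_KF=\bigoplus_wFw$. With $I(w)=\{(i,j):i<j,\ w^{-1}(i)>w^{-1}(j)\}$, formula (2.1) gives
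$$T_w=\Big(\prod_{(i,j)\in I(w)}\frac{X_j-qX_i}{X_j-X_i}\Big)w+\text{terms involving shorter permutations}.\tag{2.2}$$
Hence $H\otimes_{Z_0}K=\operatorname{End}_KF$. It follows that $S(n,r)\otimes_{Z_0}K$ is also a full matrix algebra over $K$.

Each $x_\nu H$ is finite free over $Z_0$, so $S(n,r)$ embeds in a finite free $Z_0$-module. A central element therefore lies in $K$ and is integral over $Z_0$. Since $Z_0$ is normal, the centre is $Z_0$.

Let $Z$ be the completion of $Z_0$ at $\mathfrak m$, a regular local domain, and put $A=S(n,r)\otimes_{Z_0}Z$. Then $A$ is a finite torsion-free $Z$-algebra that becomes a full matrix algebra over $\operatorname{Frac}Z$. Thus $A$ is nonzero and semiperfect, and its centre is $Z$. Its finite-dimensional modules form $\mathcal B_{\mathfrak m}$.

For primitive idempotents $\iota,\iota'\in A$ we have $\iota'A\iota\ne0$, because this holds in the matrix algebra. By Nakayama's lemma, $\iota'A\iota/\mathfrak m\iota'A\iota\ne0$. So $A\iota/\mathfrak mA\iota$, which has simple head, has every simple $A$-module as a composition factor. In particular $\mathcal B_{\mathfrak m}$ is indecomposable. Finally, every finite-dimensional module is the direct sum of its primary components for $Z_0$. ∎

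## 3. A description by resultants

From now on $k$ is algebraically closed and $q^2\ne1$.

### 3.1 Maps of free modules

Over a commutative ring $B$, consider the category whose objects are linear maps between finite free $B$-modules and whose morphisms are commutative squares. If $P$ is a finite free commutative $B$-algebra and $\Delta\in P$, let $[P,\Delta]$ be the map $P\to P$ given by multiplication by $\Delta$. If this map is injective, its endomorphism ring is the stabilizer of $\Delta P$ in $\operatorname{End}_BP$.

For a finite family $\mathcal M$ of objects, let $\operatorname{End}\mathcal M$ be the endomorphism ring of their direct sum. It commutes with flat base change. Let $\operatorname{add}\mathcal M$ be the closure of $\mathcal M$ under finite sums and summands.

Write $\mathcal M\approx\mathcal N$ if $\operatorname{add}\mathcal M=\operatorname{add}\mathcal N$. In that case the endomorphism rings are Morita equivalent. Three additive functors preserve $\approx$: base change, restriction of scalars along a finite free extension, and multiplication of every map by a fixed element of $B$.

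**Lemma 3.1.** *Let $B$ be a Noetherian normal domain, and let $\delta,\delta'\in B$ be nonzero elements lying in no common prime of height one. Suppose that $\alpha\alpha^*=\delta$ and $\beta\mid\delta'$ in $P$. Then $\operatorname{End}[P,\alpha\beta]\cong\operatorname{End}[P,\alpha^*\beta]$ as $B$-algebras.*

*Proof.* The first ring is the common stabilizer of the lattices $P$ and $\alpha\beta P$. After conjugation by $\alpha$, the second is the common stabilizer of $\alpha P$ and $\delta\beta P$. All these lattices are free, so we may compare the stabilizers at each prime of height one.

If $\delta$ is a unit there, the two pairs coincide. Otherwise $\beta$ is a unit, and the pairs are $(P,\alpha P)$ and $(\alpha P,\delta P)$. These have the same stabilizer, since $\delta$ is a scalar. ∎

### 3.2 The Hecke algebra

Put $\Pi=\prod_{i<j}(X_j-qX_i)$ and $\theta=\prod_{i\ne j}(X_j-qX_i)\in Z_0$. Since $q^2\ne1$, the factors of $\theta$ are pairwise non-associate primes of $L$. The next lemma is a variant of the residue construction of [GKV].

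**Lemma 3.2.** *$H$ is the stabilizer of $\Pi L$ in $\operatorname{End}_{Z_0}L$.*

*Proof.* The element $\Pi/(X_{i+1}-qX_i)$ is $s_i$-invariant, so (2.1) shows that $H$ preserves $\Pi L$.

Conversely, let $\phi=\sum_w\phi_ww$ preserve $L$ and $\Pi L$. Choose $w$ of maximal length with $\phi_w\ne0$. We use the standard fact that $\operatorname{End}_{Z_0}L$ is the nil-Hecke algebra, with $L$-basis the divided difference operators. It shows that
$$g=\phi_w\prod_{(i,j)\in I(w)}(X_j-X_i)\in L.$$
The same fact, applied to $\Pi^{-1}\phi\Pi$, gives
$$g\,\frac{w(\Pi)}{\Pi}=g\prod_{(i,j)\in I(w)}\frac{X_i-qX_j}{X_j-qX_i}\in L.$$
Hence $\prod_{I(w)}(X_j-qX_i)$ divides $g$. By (2.2), subtracting an element of $LT_w$ removes the term $\phi_ww$ and changes only shorter terms. Induction finishes the proof. ∎

### 3.3 The completed Schur algebra

For monic $f\in B[u]$ and any $g\in B[u]$, let $\operatorname{Res}(f,g)$ be the determinant of multiplication by $g$ on $B[u]/(f)$. It is multiplicative in both arguments and depends only on $g$ modulo $f$. For monic $g$, it is symmetric up to sign.

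A *factorization algebra* is the universal $B$-algebra over which given monic polynomials factor into monic factors of prescribed degrees. It is finite free over $B$. Factors of degree zero are allowed.

Given $d$, introduce variables $z_{a,1},\dots,z_{a,d_a}$, called the *roots over $a$* and ordered by their second index. Put
$$R=k[[z_{a,i}]],\qquad W=\prod_a\mathfrak S_{d_a},\qquad Z=R^W,\qquad f_a=\prod_i(u-z_{a,i}).$$
Thus $Z$ is the power series ring in the $r$ non-leading coefficients of the $f_a$.

For an edge $\epsilon:a\to b$, put $\delta_\epsilon=\operatorname{Res}(f_a,f_b)$. This is the product of a single $W$-orbit of pairwise non-associate linear forms. So the $\delta_\epsilon$ are pairwise non-associate primes of $Z$.

A *layering* $\lambda$ is a choice of decompositions $d_a=\lambda_a^1+\dots+\lambda_a^n$ in $\mathbb N$. Let $R_\lambda$ be the factorization algebra over $Z$ for $f_a=f_a^1\cdots f_a^n$, where $\deg f_a^i=\lambda_a^i$ and the superscripts are indices. Let $\mathcal M(d,n)$ be the family of all the objects
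$$M_\lambda=\Big[R_\lambda,\ \prod_{a\to b}\ \prod_{i<j}\operatorname{Res}(f_a^i,f_b^j)\Big].$$

**Proposition 3.3.** *The centre of $A(d,n)$ identifies with $Z$, and $A(d,n)\cong\operatorname{End}\mathcal M(d,n)$ as $Z$-algebras.*

*Proof.* The standard duality $\operatorname{Hom}_H(-,H)$ exchanges $x_\nu H$ and $Hx_\nu$. So $S(n,r)=\operatorname{End}_H(\mathbb T)^{\rm op}$, where $\mathbb T=\bigoplus_\nu Hx_\nu$. Consider the contravariant functor
$$\Phi(V)=\big(\operatorname{Hom}_H(V,\Pi L)\hookrightarrow\operatorname{Hom}_H(V,L)\big).$$
Let $h(i)$ be the index of the part of $\nu$ containing position $i$. By Frobenius reciprocity and (2.1), $\operatorname{Hom}_H(Hx_\nu,L)=L^{\mathfrak S_\nu}$. An invariant divisible by $\Pi$ is divisible by every $\mathfrak S_\nu$-conjugate of its factors. Hence
$$\Phi(Hx_\nu)\cong[L^{\mathfrak S_\nu},\alpha_\nu],\qquad \alpha_\nu=\prod_{i\ne j,\ h(i)\le h(j)}(X_j-qX_i).$$

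We claim that $S(n,r)\to\operatorname{End}\Phi(\mathbb T)$ is an isomorphism. Both sides are kernels of maps between finite free $Z_0$-modules, hence reflexive. It therefore suffices to localize at a prime $\mathfrak p$ of height one.

There $\theta$ is a unit or a uniformizer, and $\theta L\subseteq\Pi L\subseteq L$. By Lemma 3.2, $H_{\mathfrak p}$ is the ring of matrices over a discrete valuation ring whose reductions preserve a given subspace. Such a ring is hereditary [Re, §39]. Since $\mathbb T_{\mathfrak p}$ is a direct sum of left ideals, it is projective. Lemma 3.2 also says that the localized functor $\Phi$ is fully faithful on $H_{\mathfrak p}$, and hence on finitely generated projectives. This proves the claim.

By Lemma 3.1 with $\delta=\theta$ and $\beta=\delta'=1$, we may replace each $\alpha_\nu$ by $\theta/\alpha_\nu$. After numbering the parts backwards, this element is
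$$\prod_{h(i)<h(j)}(X_j-qX_i).$$

Now complete at $d$. The completion of $\prod_\nu L^{\mathfrak S_\nu}$ has one local factor for each way of distributing the multiset $d$ among $n$ parts, that is, for each layering. Use the coordinate $z_i=X_i/a-1$ for a variable $X_i$ centred at $a$. This identifies the completion of $Z_0$ with $Z$ and the local factors with the $R_\lambda$.

If $X_i$ and $X_j$ are centred at $a$ and $qa$, then $X_j-qX_i=qa(z_j-z_i)$. In all other cases $X_j-qX_i$ is a unit. We obtain the $M_\lambda$, up to units. ∎

## 4. The exchange lemma and its consequences

Let $f,g\in B[u]$ be monic of degrees $N,N'$. Let $B_i$ be the factorization algebra for $f=f'f''$ with $\deg f'=i$, and put
$$U_i(f,g)=[B_i,\operatorname{Res}(f',g)].$$

**Lemma 4.1.** *$\{U_i(f,g):0\le i\le N\}\approx\{U_j(g,f):0\le j\le N'\}$.*

This is a form of the categorified higher Serre relations; compare [St]. The proof uses the relation between exterior powers and factorization algebras studied by Laksov and Thorup [LT].

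*Proof.* Let $\gamma$ be multiplication by $g$ on $B[u]/(f)$. We first show that $U_i(f,g)\cong\bigwedge^i\gamma$. By base change, it suffices to treat universal polynomials over $\mathbb Z$. Let $z_1,\dots,z_i$ be the roots of $f'$. The map
$$p_1\wedge\dots\wedge p_i\longmapsto\frac{\det(p_s(z_t))}{\prod_{s<t}(z_s-z_t)}$$
sends the monomial basis of $\bigwedge^i(B[u]/(f))$ to the Schur polynomials of the partitions in an $i\times(N-i)$ rectangle. These form a $B$-basis of $B_i$. The map intertwines $\bigwedge^i\gamma$ with multiplication by $\prod_tg(z_t)=\operatorname{Res}(f',g)$, as required.

Let $\gamma'$ be multiplication by $f$ on $B[u]/(g)$. Consider the Sylvester map
$$B[u]_{<N'}\oplus B[u]_{<N}\to B[u]_{<N+N'},\qquad(p,p')\mapsto pf+p'g.$$
Division with remainder by $f$ makes this map block triangular, with diagonal blocks $\mathrm{id}_{B^{N'}}$ and $\gamma$. So it is isomorphic to their direct sum. Dividing by $g$ instead, we get
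$$\mathrm{id}_{B^{N'}}\oplus\gamma\ \cong\ \mathrm{id}_{B^N}\oplus\gamma'.$$
Taking full exterior algebras gives
$$\bigoplus_iU_i(f,g)^{\oplus2^{N'}}\cong\bigoplus_jU_j(g,f)^{\oplus2^N}.\qquad∎$$

### 4.1 Lowering a weight

**Proposition 4.2.** *Suppose that $d_b\ge N:=d_{b/q}+d_{qb}$. Let $d^\flat$ be obtained by replacing $d_b$ by $N$. Then $A(d,n)$ is Morita equivalent to $A(d^\flat,n)[[t_1,\dots,t_{d_b-N}]]$. Here $A(0,n)=k$.*

*Proof.* Put $a=b/q$ and $c=qb$. Polynomials attached to absent vertices equal $1$. Apply Lemma 3.1 to $\bigoplus M_\lambda$, taking for $\alpha$ the contribution of the edge $b\to c$. This replaces that contribution by $\pm\prod_{l\le j}\operatorname{Res}(f_c^l,f_b^j)$ and leaves the endomorphism ring unchanged.

Fix the layering at every vertex other than $b$, and work over the corresponding factorization algebra. Write $g_j=f_b^j$, and $F_i=f_a^if_c^{i+1}$ for $1\le i<n$. Up to sign, our maps are multiplication by
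$$C\cdot\operatorname{Res}(f_c^1,f_b)\cdot\prod_{1\le i<j\le n}\operatorname{Res}(F_i,g_j).\tag{4.1}$$
Here $C$ is the contribution of the edges not meeting $b$, and the degrees of the $g_j$ take all values with sum $d_b$.

Put $g=g_1g_2$. The only part of (4.1) that depends on the factorization of $g$ is $\operatorname{Res}(F_1,g_2)$. By Lemma 4.1, up to $\approx$ we may replace all factorizations of $g$ by all factorizations $F_1=G_1H_1$, and this factor by $\operatorname{Res}(G_1,g)$. The last product in (4.1) then becomes $\operatorname{Res}(G_1,f_b)$ times the product of the same form for the shorter sequences
$$(H_1F_2,F_3,\dots,F_{n-1}),\qquad(g,g_3,\dots,g_n).$$

Repeating this, we arrive at the following family. Its rings are given by successive factorizations $H_{i-1}F_i=G_iH_i$ of all possible degrees, where $H_0=1$ and $1\le i<n$. Its maps are multiplication by
$$C\cdot\operatorname{Res}(f_c^1G_1\cdots G_{n-1},\,f_b).$$
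The polynomial $f_b$ is no longer factored, and the first argument of this resultant divides $f_af_c$.

Write $f_b=sf_af_c+f^\circ$ with $\deg f^\circ<N$. We may replace $f_b$ by $f^\circ$ in the resultant. Let $Z^\circ$ be the power series ring in the $N$ coefficients of $f^\circ$ and the non-leading coefficients at the other vertices. Then $Z=Z^\circ[[t_1,\dots,t_{d_b-N}]]$, where the $t_i$ are the non-leading coefficients of $s$.

Now let the layering at the other vertices vary. The whole family is obtained by base change from a family over $Z^\circ$ that does not depend on $d_b$. Comparing with the case $d_b=N$ proves the proposition. ∎

### 4.2 Staircases

An *arrow* over an edge $a\to b$ is a pair $(z,z')$ of roots over $a$ and $b$ respectively. Its *difference* is $z-z'$. An *$n$-walk* is a sequence of $n$ consecutive arrows, with repetitions allowed.

A set $O$ of arrows is a *staircase* if, over each edge, it is closed under decreasing the first root and increasing the second. Let $\Delta_O$ be the product of the differences of its arrows. Put
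$$\mathcal N(d,n)=\{[R,\Delta_O]: O\text{ is a staircase containing no }n\text{-walk}\},$$
regarded as a family over $Z$.

**Proposition 4.3.** *$\mathcal M(d,n)\approx\mathcal N(d,n)$.*

*Proof.* Given a layering, assign the roots over each vertex to the layers in increasing order. The arrows going from a lower to a higher layer form a staircase $O$ with no $n$-walk. Since $R$ is free over $R_\lambda$, the object $[R,\Delta_O]$ is a sum of copies of $M_\lambda$. This gives one inclusion.

For the other, define a *forest* to consist of:

- for each vertex $a$, a finite totally ordered set $Y_a$ of *nodes*, with sizes $|x|\ge0$ summing to $d_a$;
- weakly increasing *parent* maps $p:Y_b\to\{*\}\sqcup Y_{b/q}$, where $*$ is the least element, and $Y_{b/q}=\varnothing$ if $b/q$ is not a vertex.

We require every node to reach $*$ after at most $n$ applications of $p$. The number of applications is its *depth*. Depth is weakly increasing on each $Y_a$.

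To a forest we attach an object. Its ring is the factorization algebra for $f_a=\prod_{x\in Y_a}f_x$ with $\deg f_x=|x|$. Its map is multiplication by
$$\prod_{a\to b}\ \prod_{y\in Y_b}\ \prod_{x\in Y_a,\ x\le p(y)}\operatorname{Res}(f_x,f_y).\tag{4.2}$$
Every member of $\mathcal N(d,n)$ arises in this way. Take the roots as nodes, and let $p(y)$ be the largest $x$ with $(x,y)\in O$, or $*$ if there is none.

We show that the object of every forest lies in $\operatorname{add}\mathcal M(d,n)$. We use lexicographic induction on
$$\Big(\sum_x|x|\operatorname{depth}(x),\ c_1,\dots,c_n\Big),\tag{4.3}$$
where $c_i$ is the number of nodes of depth $i$.

Call two distinct nodes of the same $Y_a$ *siblings* if they have the same parent, possibly $*$. Suppose there are no siblings. By induction on depth, each $Y_a$ then has at most one node of each depth. So $x\le p(y)$ is equivalent to $\operatorname{depth}(x)<\operatorname{depth}(y)$, and the object is some $M_\lambda$.

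Otherwise, choose consecutive siblings $x<x'$ of the greatest possible depth $t$. Then $x$ has at most one child. Put $f=f_xf_{x'}$, and let $B$ be the factorization algebra in which $f$ is left unfactored.

*Case 1: $x$ has no child.* Then (4.2) lies in $B$. The object is a sum of copies of the object of the forest obtained by merging $x$ and $x'$. In (4.3), only $c_t$ changes, and it decreases.

*Case 2: $x$ has one child $y$.* Then (4.2) equals $C\operatorname{Res}(f_x,f_y)$ with $C\in B$. By Lemma 4.1, the object lies in the additive closure of the objects given by factorizations $f_y=g''g'$ over $B$ and the elements $C\operatorname{Res}(f,g')$.

Each of these comes from a forest, as follows. Merge $x,x'$ into a node $\bar x$, which inherits the children of $x'$. Replace $y$ by two consecutive nodes $y''<y'$, carrying $g''$ and $g'$. The node $y'$ has parent $\bar x$ and inherits the children of $y$. The node $y''$ has no children, and its parent is the predecessor of $x$, possibly $*$. Delete $y''$ if its size is zero.

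The parent maps remain weakly increasing. The nodes $\bar x$ and $y'$ have depths $t$ and $t+1$, the node $y''$ has depth at most $t+1$, and all other depths are unchanged. If $y''$ is present with depth at most $t$, the first entry of (4.3) decreases. Otherwise $c_t$ decreases and the earlier entries are unchanged. This completes the induction. ∎

Let $\operatorname{irr}(d,n)$ be the number of simple modules in $\mathcal B(d,n)$.

**Lemma 4.4.** *If $n\ge\ell(d)$, then $A(d,n)$ and $A(d,n+1)$ are Morita equivalent. If $n<\ell(d)$, then $\operatorname{irr}(d,n)<\operatorname{irr}(d,n+1)$.*

*Proof.* If $n\ge\ell(d)$, every $n$-walk repeats a root. A staircase containing one therefore contains arbitrarily long walks. So $\mathcal N(d,n)=\mathcal N(d,n+1)$, and Proposition 4.3 applies.

Suppose $n<\ell(d)$. We have $S(n,r)=\iota S(n+1,r)\iota$, where $\iota$ projects onto the summands with $\nu_{n+1}=0$. Simple $S(n,r)$-modules correspond to simple $S(n+1,r)$-modules not killed by $\iota$, compatibly with the action of $Z_0$. So it suffices to find a nonzero module in $\mathcal B(d,n+1)$ killed by $\iota$.

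List the multiset $d$ as $b_1,\dots,b_r$ with $b_i=qb_{i+1}$ for $i\le n$. The subalgebra generated by $L$ and $T_1,\dots,T_n$ has a character $X_i\mapsto b_i$, $T_i\mapsto-1$. Let $V$ be the induced $H$-module.

Let $\nu$ range over compositions with $N$ parts, and write $H(\,\cdot\,)$ for finite Hecke algebras. Then
$$\bigoplus_\nu x_\nu H\otimes_HV\ \cong\ \bigoplus_\nu x_\nu H(\mathfrak S_r)\otimes_{H(\mathfrak S_{n+1})}\mathrm{sgn}.\tag{4.4}$$
The tensor space $\bigoplus_\nu x_\nu H(\mathfrak S_r)$ restricts to a sum of modules $x_\mu H(\mathfrak S_{n+1})$. Here $\mu$ runs over the compositions of $n+1$ with $N$ parts, and each occurs. Since $q\ne-1$, such a summand contributes to (4.4) exactly when every part of $\mu$ is at most one. Thus (4.4) is nonzero for $N=n+1$ and zero for $N=n$. The case $N=n+1$ gives the required module. ∎

## 5. Proof of (4) ⇒ (2)

**Reductions.** If $n\ne n'$, Lemma 4.4 lets us replace both by their maximum. There are no paths of the relevant lengths in this case, so (c) still holds. We may thus assume $n=n'$. From here on we use only (a) and (c).

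Lowering a non-isolated vertex as in Proposition 4.2 changes neither $E$, $m$ nor $\bar d$, because the new weight is still at least the weight of each neighbour. By the same proposition, adding an isolated vertex of weight one adjoins a power series variable, up to Morita equivalence. So, keeping $r$ fixed, we may assume that $d=\bar d$ at all non-isolated vertices and that all isolated vertices have weight one. We do the same for $d'$.

**Matching the pieces.** Call two edges *linked* if $\omega\ge2$, that is, if they share a vertex of weight at least two. The edge sets of the pieces are the connected components for this relation.

A piece is a directed path, or a whole cycle with no vertex of weight one. Its interior weights are values of $\omega$. The weight of an end vertex is the value of $m$ on the end edge, since that vertex either has weight one or is a leaf with $d=\bar d$. Thus $\sigma$ induces an isomorphism of weighted graphs from each piece $P$ to a piece $\sigma P$. This isomorphism either preserves all directions or reverses them all. For a piece with one edge, choose the first option.

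Regard the roots over duplicated vertices as duplicated too. On each piece, define maps of roots and arrows as follows.

- If directions are preserved, put $z_{a,i}^*=z_{\sigma a,i}$, send $(z,z')$ to $(z^*,z'^*)$, and put $\varepsilon_P=1$.
- If directions are reversed, put $z_{a,i}^*=z_{\sigma a,\,d_a+1-i}$, send $(z,z')$ to $(z'^*,z^*)$, and put $\varepsilon_P=-1$.

We obtain a bijection $\sigma_*$ on arrows that matches staircases with staircases. We also obtain an isomorphism $W\cong W'$, because each vertex of weight at least two occurs exactly once among the pieces.

**A change of variables.** Let $U$ and $U'$ be the linear spans of the roots in $R$ and $R'$. We construct an equivariant isomorphism $U\to U'$ that sends the difference of each arrow to the difference of its image.

A component with no vertex of weight one is a single piece $P$. There we use $z\mapsto\varepsilon_Pz^*$.

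Let $U_1$ be the span of the roots over the remaining components, and let $U_0\subseteq U_1$ be spanned by the differences of their arrows. Choosing one root over a vertex of weight one in each component gives a complement to $U_0$ on which $W$ acts trivially.

For a piece $P$ in these components, let $U_P$ be the space of formal linear combinations of its roots with coefficient sum zero. If $P$ lies in a cycle, let $\tau_P\in U_P$ be its initial root minus its terminal root. The natural map $\bigoplus_PU_P\to U_0$ is surjective. By counting dimensions, its kernel has as a basis the elements $\sum_{P\subseteq C}\tau_P$, one for each cycle $C$ among these components.

The maps $z\mapsto\varepsilon_Pz^*$ give equivariant isomorphisms $U_P\to U_{\sigma P}$. They respect differences and send $\tau_P$ to $\tau_{\sigma P}$. Since $\sigma$ matches cycles, they induce an isomorphism $U_0\cong U_0'$. The trivial complements have equal dimension because $r=r'$, so the isomorphism extends to $U$.

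This gives an isomorphism $R\cong R'$ taking $Z$ to $Z'$ and $\Delta_O$ to $\Delta_{\sigma_*O}$.

**Walks.** By Proposition 4.3, it remains to show that $O$ contains an $n$-walk if and only if $\sigma_*O$ does. An $n$-walk lies either over an $n$-path or over a cycle of length $e\le n$.

Split an $n$-path into its maximal linked subpaths. Consecutive subpaths meet at a vertex with only one root. So $O$ contains a walk over the whole path exactly when it contains a walk over each subpath. Each subpath lies in one piece, so $\sigma_*$ preserves this condition. By (c), $\sigma$ matches the $n$-paths.

Now consider a cycle of length $e\le n$. If it has no vertex of weight one, it is a single piece and there is nothing to check. Otherwise, call a piece *traversable* if $O$ contains a walk from its initial root to its terminal root. There is an $n$-walk over the cycle exactly when one of the following holds.

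- Every piece of the cycle is traversable.
- Exactly one piece $P$ is not traversable, and $i+j+e-|P|\ge n$. Here $|P|$ is the number of edges of $P$, and $i,j$ are the greatest lengths of walks of $O$ within $P$ starting at its initial root and ending at its terminal root, respectively.

Indeed, an $n$-walk passes over every edge of the cycle. If it cannot traverse $P$, it consists of a final part of $P$, then all the other pieces, then an initial part of $P$. Both conditions are unchanged when pieces are permuted or reversed. ∎

## 6. Proof of (3) ⇒ (4)

### 6.1 Resultant hypersurfaces

For $\mathfrak p\in\operatorname{Spec}Z$, let $\operatorname{ord}_{\mathfrak p}$ denote the order of vanishing in the regular local ring $Z_{\mathfrak p}$.

**Lemma 6.1.** *For an edge $\epsilon:a\to b$, the order $\operatorname{ord}_{\mathfrak p}\delta_\epsilon$ equals the degree $g$ of $\gcd(f_a,f_b)$ over the residue field of $\mathfrak p$.*

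*Proof.* The resultant is the determinant of a matrix whose reduction has corank $g$. So its order is at least $g$.

For the reverse inequality, factor the reductions of $f_a$ and $f_b$ over an algebraic closure of the residue field. For each common root $c$, take whichever of the two powers of $u-c$ has the larger exponent (either one in a tie), and add a parameter $t$ to it. The resultant of the perturbed polynomials vanishes to order exactly $g$ in $t$.

Hence the resultant, as a polynomial in the coefficients, has a nonzero Taylor coefficient of degree at most $g$ at this point. In other words, some Hasse derivative of $\delta_\epsilon$ of order at most $g$ lies outside $\mathfrak p$. Such derivatives extend to $Z_{\mathfrak p}$ and map $\mathfrak p^{g+1}Z_{\mathfrak p}$ into $\mathfrak pZ_{\mathfrak p}$. So the order is at most $g$. ∎

For $\rho\in\mathbb N^E$, put
$$D(\rho)=\{\mathfrak p:\operatorname{ord}_{\mathfrak p}\delta_\epsilon\ge\rho_\epsilon\text{ for all }\epsilon\}.$$
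For $I\subseteq E$, write $D(I)$ for the case where $\rho$ is the indicator function of $I$.

A *$\rho$-matching* $\mu$ consists of $\rho_\epsilon$ pairwise disjoint arrows over each edge $\epsilon$. Arrows over different edges may share a root. Let $\mathfrak P_\mu\subset R$ be the prime generated by the differences of the arrows of $\mu$. By Lemma 6.1, the preimage of $D(\rho)$ in $\operatorname{Spec}R$ is $\bigcup_\mu V(\mathfrak P_\mu)$.

Suppose the support of $\rho$ contains no cycle. Then $\mu$ is a disjoint union of paths, so $\mathfrak P_\mu$ has height $\sum\rho_\epsilon$. Moreover, $\mu$ consists of exactly those arrows over the support whose differences lie in $\mathfrak P_\mu$. Since $\operatorname{Spec}Z$ is the quotient of $\operatorname{Spec}R$ by $W$, we obtain the following.

**Lemma 6.2.** *If the support of $\rho$ contains no cycle, the irreducible components of $D(\rho)$ correspond bijectively to the $W$-orbits of $\rho$-matchings. Each has codimension $\sum\rho_\epsilon$.* ∎

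**Lemma 6.3.** *The ring $Z$ and its ideals $(\delta_\epsilon)$ determine $r$, $m$, $\omega$ and the cycles.*

*Proof.* We have $r=\dim Z$. By Lemma 6.1, $m(\epsilon)$ is the order of $\delta_\epsilon$ at the maximal ideal.

Fix distinct edges $\epsilon,\eta$, and put $m_1=m(\epsilon)$, $m_2=m(\eta)$. For $1\le i\le m_1$ and $1\le j\le m_2$, let $c(i,j)$ be the number of components of $D(i\epsilon+j\eta)$. If the edges are disjoint, then $c(i,j)=1$.

If they share a vertex $b$, an orbit of matchings is determined by the size of the intersection of an $i$-subset and a $j$-subset of the roots over $b$. So
$$c(i,j)=\min(i+j,d_b)-\max(i,j)+1.$$
Thus $\omega(\epsilon,\eta)=1$ exactly when $c(1,1)=1$. In all other cases,
$$\omega(\epsilon,\eta)=\min(m_1+m_2,d_b)=c(m_1,m_2)+\max(m_1,m_2)-1.$$

Finally, if $I$ is a cycle, a matching forming a closed loop gives a prime of height $|I|-1$ in $D(I)$. By Lemma 6.2, the cycles are therefore the minimal sets $I$ with $\operatorname{codim}D(I)<|I|$. ∎

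### 6.2 Detecting paths

Let $\mathcal O_{\mathfrak p}$ be a strict henselization of $Z_{\mathfrak p}$. Let $\operatorname{rk}(\mathfrak p)$ be the rank of the Grothendieck group of finitely generated projective modules over $A(d,n)\otimes_Z\mathcal O_{\mathfrak p}$. Call $I\subseteq E$ *sparse* if it omits at least two edges of each cycle.

**Lemma 6.4.** *Let $n\ge2$.*

1. *A sparse set $I$ contains no $n$-path if and only if $\operatorname{rk}(\mathfrak p)=2^{|I|}$ at the generic point of every component of $D(I)$.*
2. *The ideals $(\delta_\epsilon)$ are exactly the primes of height one with $\operatorname{rk}(\mathfrak p)>1$.*

*Proof.* Let $\mathfrak p=\mathfrak P_\mu\cap Z$ be such a generic point, so that $\mu$ has one arrow over each edge of $I$. Two roots are congruent modulo $\mathfrak P_\mu$ exactly when a path in $\mu$ joins them. Because $I$ is sparse, roots over the same vertex remain distinct, and the only arrows with vanishing difference are those of $\mu$.

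The $f_a$ therefore split over $\mathcal O=\mathcal O_{\mathfrak p}$, with the same coincidences among their roots in the residue field. Each $R_\lambda\otimes\mathcal O$ is a product of copies of $\mathcal O$. Hence $\bigoplus_\lambda M_\lambda\otimes\mathcal O$ has one summand of rank one for each function $h$ from the roots to $\{1,\dots,n\}$. This summand is isomorphic to
$$\Big[\mathcal O,\ \prod_{\epsilon\in J}\delta_\epsilon\Big],$$
where $J\subseteq I$ records the arrows of $\mu$ along which $h$ strictly increases.

A subset $J$ occurs exactly when its arrows contain no $n$-walk. Necessity is clear. For sufficiency, let $h(z)-1$ be the greatest length of a walk in these arrows ending at $z$. This function gives exactly $J$, because each root has at most one incoming arrow in $\mu$.

The displayed objects have local endomorphism ring $\mathcal O$. They are pairwise non-isomorphic, since the products are non-associate in $Z_{\mathfrak p}$ and $\mathcal O$ is faithfully flat over $Z_{\mathfrak p}$. So $\operatorname{rk}(\mathfrak p)$ is the number of subsets of $\mu$ containing no $n$-walk. Some choice of $\mu$ contains an $n$-walk exactly when $I$ contains an $n$-path. This proves (1).

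A single edge is sparse, so $\operatorname{rk}((\delta_\epsilon))=2$. At any other prime of height one, all the maps $M_\lambda$ are invertible. The localized algebra is then a full matrix algebra, and the rank is one. This proves (2). ∎

### 6.3 Recovering the data

Suppose $A=A(d,n)$ and $A'=A(d',n')$ are derived equivalent. By Rickard's theory [Ri], there is a tilting complex over $A$ with endomorphism ring $A'$, and it induces an isomorphism of centres $Z\cong Z'$. Tensoring this complex with a flat commutative $Z$-algebra $\mathcal O$ gives a derived equivalence between $A\otimes_Z\mathcal O$ and $A'\otimes_Z\mathcal O$. In particular, the isomorphism of centres preserves the function $\operatorname{rk}$.

By Lemma 6.4(2), it induces a bijection $\sigma:E\to E'$. By Lemma 6.3, we have $r=r'$, and $\sigma$ preserves $m$, $\omega$ and cycles. By Lemma 6.4(1), it matches the sparse $n$-paths with the sparse $n'$-paths, these being the minimal sparse sets that fail the rank condition.

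For any $N$, the non-sparse $N$-paths are the sets obtained by deleting one edge from a cycle of length $N+1$. These are also matched by $\sigma$. If $n=n'$, condition (4) follows.

Suppose instead that $n<n'$. Since $\sigma$ preserves cardinality, $\Gamma$ has no sparse $n$-path and $\Gamma'$ has no sparse $n'$-path. So for every $N\ge n'$, neither quiver has a sparse $N$-path, and $\sigma$ matches all $N$-paths. By §5,
$$\operatorname{irr}(d,N)=\operatorname{irr}(d',N)\qquad(N\ge n').$$
Derived equivalent semiperfect algebras have the same number of simple modules. Therefore
$$\operatorname{irr}(d,n)=\operatorname{irr}(d',n')=\operatorname{irr}(d,n'),$$
and Lemma 4.4 gives $n\ge\ell(d)$. Consequently
$$\operatorname{irr}(d',n'+1)=\operatorname{irr}(d,n'+1)=\operatorname{irr}(d,n')=\operatorname{irr}(d',n'),$$
so $n'\ge\ell(d')$ as well. There are then no $n$-paths in $\Gamma$ and no $n'$-paths in $\Gamma'$. Thus (4) holds. ∎

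## 7. Completion of the proofs

*Proof of Theorem B.* We have proved (4) ⇒ (2) and (3) ⇒ (4). Clearly (2) implies (1) and (3). For (1) ⇒ (2), note that $A(d,n)$ is a pseudocompact algebra with finitely many simple modules, and $\mathcal B(d,n)$ is its category of finite length modules. By Gabriel [G, Chapter IV], this category determines its basic algebra. ∎

*Proof of Corollary C.* Under the hypothesis, each $x_\nu$ is a nonzero multiple of an idempotent, and $x_{(1,\dots,1)}=1$. So $H$ is Morita equivalent to $S(r,r)$ over $Z_0$. There are no cycles and no $r$-paths, so condition (4) asks only for a bijection preserving $m$ and $\omega$. As shown in §5, such a bijection matches the pieces up to reversal. Conversely, any such matching of pieces preserves $m$ and $\omega$. ∎
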